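\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\bx}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cinf}{\mathsf{C}_{\infty}}
\newcommand{\Czero}{\mathsf{C}_{0}}

\begin{document}

\title{Interference Reduction in Multi-Cell Massive MIMO Systems: Capacity When Large-Scale Fading Must Be Learned}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large-scale fading precoding (LSFP) removes pilot contamination and gives a massive MIMO network a capacity that grows without bound in the number $M$ of base station antennas. It assumes that the base stations share a backhaul and that the large-scale fading coefficients are known at no cost.

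We drop the second assumption and determine the downlink capacity of a large planar network to first order. Let $\alpha>2$ be the path loss exponent and let the shadowing change every $T_\beta$ symbols. With an unlimited backhaul the capacity per cell is $(\Gamma+o(1))\log\min\{M,T_\beta^{\alpha-1}\}$, where $\Gamma$ is the usual multiplexing gain of one cell. The converse covers every code and every use of the uplink, including feedback and relaying. Zero-forcing LSFP with estimated coefficients attains it. Hence the capacity is bounded in $M$, and its ceiling is set by the coherence time of the large-scale fading.

We then drop the first assumption too. A protocol with no backhaul attains, asymptotically, at least one quarter of this capacity. The fraction approaches one when the cells have many users and $M\le T_\beta^{(\alpha-1)/2}$.
\end{abstract}

\section{Introduction}

A massive MIMO base station learns its channels from uplink pilots. A coherence block holds only a limited number of orthogonal pilots, so different cells reuse them. Marzetta \cite{Marzetta} showed that, with conjugate beamforming and i.i.d.\ Rayleigh fading, the resulting pilot contamination keeps the rates bounded as the number of antennas $M$ grows. Whether such a ceiling belongs to the channel or to the signal processing has been a central question ever since.

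Ashikhmin, Marzetta and Li \cite{AML}, following \cite{AM}, observed that a very large array turns the network into a linear channel whose gains are the large-scale fading coefficients. Base stations that share their data can invert this channel. The method, large-scale fading precoding (LSFP), gives unbounded rates for any fixed number of cells. Bj\"ornson, Hoydis and Sanguinetti \cite{BHS} later obtained unbounded rates without cooperation, for users with linearly independent spatial covariance matrices.

Both results take the channel statistics as given. In the model of \cite{AML} the large-scale fading is redrawn every $T_\beta$ symbols, and the cost of learning it is explicitly left out. A base station in a large network has far more than $T_\beta$ coefficients to learn, so this cost cannot vanish. Achievable rates with estimated statistics are given in \cite{BSD,KUV}, and blind receivers are studied in \cite{MCV}. These works analyze particular schemes. We know of no upper bound that applies to all of them.

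The closest converses concern high transmit power and unknown small-scale fading. Lozano, Heath and Andrews \cite{LHA} showed that cooperative networks saturate when a fixed input distribution is scaled in power. Villacr\'es, Koch and Vazquez-Vilar \cite{VKV} proved saturation for more general inputs, with noncooperating cells that use the same codebook distribution. These bounds keep the number of antennas fixed and do not allow feedback.

In this work we take the two-time-scale model of \cite{AML}, give no channel coefficient to anyone, and ask three questions. Is the capacity of a large network unbounded in $M$? Can any protocol outperform LSFP? How much is the backhaul worth? We show that the capacity is bounded, that LSFP is optimal to first order, and that the backhaul is asymptotically worth a factor of at most four.

The main difficulty is the converse. Reciprocity makes the uplink and the downlink probe the same unknown coefficients, and each side may adapt its probes to what it has heard. The signals may also use very different powers and subspaces in different parts of the network. We bound the joint likelihood of both directions by one determinant per node, and then construct predictors that match these determinants. The use of auxiliary output distributions is the duality method of \cite{LM}. The protocol without a backhaul applies the ergodic interference alignment of Nazer, Gastpar, Jafar and Vishwanath \cite{NGJV} to the shadowing, and it pays over the air for all the coordination that it needs. Overheads of alignment were studied for small-scale fading in \cite{ELH}.

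Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the results and presents the two protocols. Section~\ref{sec:converse} proves the upper bound from two lemmas, whose proofs are in Appendices A and B.

\section{System Model}\label{sec:model}

The network is a patch of $L=m^2$ hexagonal cells, indexed by $\{1,\ldots,m\}^2$. Each cell has a base station with $M$ antennas and $K$ single-antenna users. We write $j$ for a base station and $u$ for a user, and call both \emph{nodes}. The distance $d(\cdot,\cdot)$ between two nodes is the maximum-norm distance between the indices of their cells. Logarithms are natural.

\subsection{Channel Model}

The large-scale fading coefficient between $j$ and $u$ is $\beta_{ju}=\ell_{ju}\xi_{ju}$. The path losses $\ell_{ju}$ are fixed and satisfy
\[
c_1(1+d(j,u))^{-\alpha}\le \ell_{ju}\le c_2(1+d(j,u))^{-\alpha},\quad \alpha>2 .
\]
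The shadowing variables $\xi_{ju}$ are i.i.d.\ with mean $\bar\xi$. They have a bounded density supported on a compact subset of $(0,\infty)$, for example a truncated lognormal density. Given the shadowing, the channel vectors $g_{ju}\sim\CN(0,\beta_{ju}I_M)$ are independent.

The vectors $g_{ju}$ are redrawn in each \emph{coherence block} of $T$ symbols. The variables $\xi_{ju}$ are redrawn independently in each \emph{large-scale block} of $T_\beta=NT$ symbols.

The letters $C$ and $c$ denote positive constants that may depend on $K$, $T$, $\alpha$, $c_1$, $c_2$, the transmit powers and the law of $\xi_{ju}$. They never depend on $L$, $M$ or $N$, and any further dependence is shown by a subscript. Since $\alpha>2$,
\begin{equation}\label{eq:sum}
\sum_u\beta_{ju}\le C,\qquad \sum_j\beta_{ju}\le C .
\end{equation}

\subsection{Time-Division Duplexing Protocol}

Each coherence block has $\tau$ uplink symbols followed by $T-\tau$ downlink symbols, where $1\le\tau<T$. User $u$ sends $x_u\in\mathbb{C}^{\tau}$ and base station $j$ receives
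\[
Y_j=\sum_u g_{ju}x_u^\dagger+W_j\in\mathbb{C}^{M\times\tau}.
\]
Then base station $j$ sends $X_j\in\mathbb{C}^{M\times(T-\tau)}$ and user $u$ receives
\[
y_u=\sum_j X_j^\dagger g_{ju}+w_u\in\mathbb{C}^{T-\tau}.
\]
The noise entries are i.i.d.\ $\CN(0,1)$. Averaged over the blocks of a code, $\E\|x_u\|^2\le\tau\rho_r$ and $\E\|X_j\|_F^2\le(T-\tau)\rho_f$.

Each user wants an independent message and decodes it from its own received signals. Its uplink signal need not be a pilot. It may be any function of what the user has heard. All nodes know the path losses and the law of the shadowing, and they may share randomness that is independent of the channels and messages. No node is told any $\xi_{ju}$ or $g_{ju}$. We consider two extremes.

\smallskip
\centerline{\em Network Assumption A (unlimited backhaul)}
Each $X_j$ may depend on all messages and on everything received so far by all base stations.

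\smallskip
\centerline{\em Network Assumption B (no backhaul)}
Each $X_j$ may depend only on the messages of cell $j$ and on what base station $j$ has received so far.

\smallskip
The \emph{capacity per cell} is the supremum of the sum rates achievable with vanishing error probability, in nats per symbol, divided by $L$. We denote its limit as $L\to\infty$ by $\Cinf$ under Assumption~A and by $\Czero$ under Assumption~B. We do not assume that the limit exists. Upper bounds hold for the limit superior and lower bounds for the limit inferior.

\section{Capacity with Unknown Large-Scale Fading}\label{sec:main}

\subsection{Main Results}

Let
\[
\kappa=\min\{K,\tau\},\quad \Gamma=\kappa\Big(1-\frac{\tau}{T}\Big),\quad G=\lfloor K/\kappa\rfloor .
\]
Thus $\kappa$ pilots can be used in a cell, with $G$ users on each. Below, $o(1)$ tends to zero as $\min\{M,T_\beta\}\to\infty$, with no relation assumed between $M$ and $T_\beta$.

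\begin{theorem}\label{thm:upper}
Let $N\ge C$ and $L\ge C_N$. Under Assumption~A the capacity per cell is at most $\Gamma\log M+C$. It is also at most
\begin{equation}\label{eq:ceiling}
\Gamma(\alpha-1)\log T_\beta+C\log\log T_\beta+C_N\frac{\log(LM)}{\sqrt L}.
\end{equation}
Both bounds remain true if the users pool their received signals and feed them back to the base stations for free.
\end{theorem}

\begin{theorem}\label{thm:coop}
With an unlimited backhaul,
\[
\Cinf=(\Gamma+o(1))\log\min\{M,\;T_\beta^{\alpha-1}\}.
\]
Zero-forcing LSFP with estimated coefficients attains this rate.
\end{theorem}

\begin{theorem}\label{thm:none}
With no backhaul,
\[
\Czero\ge\Big(\frac{G}{G+1}\,\Gamma-o(1)\Big)\log\min\{M,\;T_\beta^{(\alpha-1)/2}\}.
\]
\end{theorem}

Since $\Czero\le\Cinf$, both capacities have order $\log\min\{M,T_\beta\}$. Comparing the last two theorems gives more.

\begin{corollary}
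We have $\Czero\ge(\frac14-o(1))\,\Cinf$. If $M\le T_\beta^{(\alpha-1)/2}$, then $\Czero\ge(\frac{G}{G+1}-o(1))\,\Cinf$.
\end{corollary}

The exponent $\alpha-1$ has a simple meaning. In one large-scale block a base station can learn the coefficients of about $T_\beta$ users, namely those within distance $\sqrt{T_\beta}$. After array processing a coefficient acts as an amplitude. The remaining users therefore leave interference of power about $\sum_{d(j,u)>\sqrt{T_\beta}}\beta_{ju}^2\asymp T_\beta^{1-\alpha}$.

\begin{remark}
Theorem~\ref{thm:upper} is consistent with \cite{AML}. If $L$ is fixed, the last term of \eqref{eq:ceiling} is unbounded in $M$. That term shows, however, that for fixed $T_\beta$ the coefficient of $\log M$ in the capacity per cell is only $O(1/\sqrt L)$.
\end{remark}

\begin{remark}
The results are asymptotic and concern the downlink sum rate. The protocol of Theorem~\ref{thm:none} has a very long delay, as is usual for ergodic alignment. We do not determine the exact leading constant of $\Czero$, and we make no claim about spatially correlated fading.
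\end{remark}

\subsection{Estimation of Large-Scale Fading Coefficients}

Both protocols use the array only to create a scalar network with gains $\beta_{ju}$, as in \cite{AML}. Take orthonormal pilots $r^{[1]},\ldots,r^{[\kappa]}\in\mathbb{C}^\tau$. Assign to pilot $k$ a set $\cU_k$ containing at most $G$ users of each cell. User $u\in\cU_k$ sends $\sqrt{\tau\rho_rp_u}\,r^{[k]}$, where $0\le p_u\le1$.

\begin{lemma}\label{lem:scalar}
For each pilot $k$, a coherence block provides either one use of the uplink channel
\begin{equation}\label{eq:ul}
\tilde p_j=\sum_{u\in\cU_k}\beta_{ju}p_u+\nu_j,
\end{equation}
or $T-\tau$ uses of the downlink channel
\begin{equation}\label{eq:dl}
\tilde y_u=\sum_j\beta_{ju}c_j^{[k]}+\nu_u,\qquad u\in\cU_k,
\end{equation}
with inputs satisfying $\E|c_j^{[k]}|^2\le1$. The inputs are chosen before the block. Given the shadowing, the inputs and the past, the noises have mean zero, $\nu_j$ has variance at most $C/M$, and $\nu_u$ has variance at most $(C/M)(1+\sum_{j,k'}\beta_{ju}|c_j^{[k']}|^2)$.
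\end{lemma}

\begin{IEEEproof}
The vectors $z_j^{[k]}=Y_jr^{[k]}$ are conditionally independent with laws $\CN(0,v_j^{[k]}I_M)$, where $v_j^{[k]}=1+\tau\rho_r\sum_{u\in\cU_k}\beta_{ju}p_u\le C$. So $\tilde p_j=(\|z_j^{[k]}\|^2/M-1)/(\tau\rho_r)$ satisfies \eqref{eq:ul}.

For the downlink take $p_u=1$, and let each column of $X_j$ have the form $\gamma M^{-1/2}\sum_kz_j^{[k]}\bar c_j^{[k]}$. A small constant $\gamma$ meets the power constraint. For $u\in\cU_k$, the product $z_j^{[k']\dagger}g_{ju}$ has mean $\sqrt{\tau\rho_r}M\beta_{ju}$ if $k'=k$ and mean zero otherwise. Its variance is at most $CM\beta_{ju}$, and the products for different $(j,k')$ are uncorrelated. Dividing $y_u$ by $\gamma\sqrt{\tau\rho_rM}$ gives \eqref{eq:dl}.
\end{IEEEproof}

From now on we describe one pilot, and the others are treated identically. Fix a small $\delta>0$ and a large integer $R$. Cut the network into squares of side $\lceil(1+\delta)R\rceil$. In each complete square keep a corner \emph{cluster} of $n=R^2$ cells, and silence all other cells. For large $R$ and $L$, a fraction at least $1-3\delta$ of the cells is active. Different clusters are at distance at least $\delta R$. Put
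\[
\sigma^2=R^{2-2\alpha}+1/M .
\]
For every active user $u$,
\begin{equation}\label{eq:outside}
\sum_{j\text{ in other clusters}}\beta_{ju}^2\le C_\delta\sigma^2 .
\end{equation}

The next estimator is a version of the energy measurement outlined in \cite{AML}.

\begin{lemma}\label{lem:est}
In at most $2Gn$ coherence blocks, each base station obtains estimates $\hat\beta_{ju}$ for the users of its cluster with
\[
\E(\hat\beta_{ju}-\beta_{ju})^2\le C_\delta\sigma^2/n .
\]
Each estimate is described by $C\log R$ bits.
\end{lemma}

\begin{IEEEproof}
Take a Hadamard matrix of order $Q$, with $Gn<Q\le2Gn$, whose first row is constant. Give the users of a cluster distinct nonconstant rows $h_u$, with the same pattern in all clusters. In block $b$ user $u$ sends $p_u=(1+h_u(b))/2$. By \eqref{eq:ul}, the statistic $\frac2Q\sum_bh_u(b)\tilde p_j(b)$ is the sum of three terms. The first is $\beta_{ju}$. The second is the sum of the coefficients of users with the same row in other clusters, which is at most $C_\delta R^{-\alpha}$. The third is noise of variance at most $C/(MQ)$. Clip the statistic to $[0,C]$ and round it to a multiple of $R^{-\alpha}$.
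\end{IEEEproof}

The following standard argument turns estimation errors into rates.

\begin{lemma}\label{lem:rate}
Suppose that one frame of a protocol carries $S$ independent symbols $s_i\sim\CN(0,1)$, and that the intended user forms an estimate $\hat s_i$. Let $E_i$ be events independent of the symbols, and put $p=\sum_i\Pr(E_i)$ and $e=\sum_i\E[|s_i-\hat s_i|^21_{E_i}]$. Then the sum rate $p\log(p/e)-S\log2$ nats per frame is achievable.
\end{lemma}

\begin{IEEEproof}
Let $p_i$ and $e_i$ be the terms of $p$ and $e$. Then
\[
I(s_i;\hat s_i)\ge I(s_i;\hat s_i\mid1_{E_i})-\log2\ge p_i\log(p_i/e_i)-\log2 .
\]
Mutual information is superadditive for independent inputs. Repeat the frame independently and use i.i.d.\ Gaussian codebooks, so that each user sees a memoryless channel from frame to frame. The log-sum inequality finishes the proof.
\end{IEEEproof}

\subsection{Large-Scale Fading Precoding}

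Here we serve one user per pilot in each cell and take $R=\lfloor\sqrt{\delta N}\rfloor$. Let $B$ be the $n\times n$ matrix of coefficients in a cluster, with one row per user. Let $\lambda>0$ be a constant that depends on $\delta$ and is chosen below.

\smallskip
\noindent{\bf LSFP with Estimated Coefficients}
\begin{enumerate}
\item At the start of each large-scale block, the base stations of a cluster obtain the estimate $\hat B$ of Lemma~\ref{lem:est} and share it.
\item They choose a largest set $U$ of users whose rows form a matrix $\hat B_U$ with smallest singular value at least $\lambda$. They put $\Phi=\lambda\hat B_U^{+}$, where $+$ denotes the pseudoinverse.
\item In each remaining use of \eqref{eq:dl} they send $\Phi s$, where $s$ holds one fresh symbol for each user in $U$. User $u$ forms $\hat s_u=\tilde y_u/\lambda$.
\end{enumerate}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:coop}]
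The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound we first show that almost all users are served.

The ratio of two consecutive leading principal minors of $B$ has the form $\beta-x$, where $\beta$ is a diagonal entry and $x$ is independent of it. The diagonal entries have bounded densities, so $\E\log|\beta-x|\ge-C$. Hence $\E\log|\det B|\ge-Cn$. Also $\|B\|\le C$ by \eqref{eq:sum}. So there is $\lambda_0=\lambda_0(\delta)>0$ such that, in expectation, at most $\delta n/2$ singular values of $B$ are below $2\lambda_0$.

The ordered singular values of $B$ and $\hat B$ differ in Euclidean norm by at most $\|\hat B-B\|_F$, and $\E\|\hat B-B\|_F^2\le C_\delta n\sigma^2$. Let $n'$ be the number of singular values of $\hat B$ that are at least $\lambda_0$. For small $\sigma$ we get $\E n'\ge(1-\delta)n$.

Let $\Pi$ be the projection onto the corresponding left singular vectors, so that $\|\hat B^Tx\|\ge\lambda_0\|\Pi x\|$. We use the restricted invertibility theorem \cite[Theorem~2]{SS}. For an orthogonal projection $\Pi$ of rank $n'$ in $\mathbb{R}^n$, it gives a set of at least $\lfloor(1-\delta)^2n'\rfloor$ coordinates such that $\|\Pi x\|^2\ge\delta^2(n'/n)\|x\|^2$ for all $x$ supported on that set. Take $\lambda=\delta\lambda_0/\sqrt2$. Then $|U|\ge\lfloor(1-\delta)^2n'\rfloor$ whenever $n'\ge n/2$, and so $\E|U|\ge(1-C\delta)n$.

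Since $\|\Phi\|\le1$, the inputs have covariance at most $I$ and meet the power constraint. For $u\in U$, the error $\tilde y_u-\lambda s_u$ consists of $((B-\hat B)\Phi s)_u$, the signals of other clusters, and $\nu_u$. By \eqref{eq:outside} and Lemmas~\ref{lem:scalar} and~\ref{lem:est}, the expected squared errors sum over $u\in U$ to at most $C_\delta n\sigma^2$.

Training takes at most $2\delta N$ blocks. Lemma~\ref{lem:rate}, with the events $\{u\in U\}$, gives
\[
\Cinf\ge(1-C\delta)\,\Gamma\log(1/\sigma^2)-C_\delta .
\]
Here $1/\sigma^2\ge c_\delta\min\{M,T_\beta^{\alpha-1}\}$, and $\delta$ is arbitrary.
\end{IEEEproof}

\subsection{Large-Scale Fading Alignment}

Now there is no backhaul. We use $G$ users per pilot in each cell and take $R=\lfloor N^{(1-\delta)/4}\rfloor$, so that $n^2\le N^{1-\delta}$. One base station of each cluster is its \emph{leader}. Such a cluster is small enough to be coordinated over the air.

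\begin{lemma}\label{lem:control}
Let $M$ and $N$ be large. In $O(n^2\log^2N)$ coherence blocks, each leader can collect all estimates of its cluster and then send $O(n^2\log N)$ bits to all nodes of the cluster. Whatever the shadowing and the contents, the probability of any bit error in a given cluster is at most $1/N$.
\end{lemma}

\begin{IEEEproof}
All coefficients with $d(j,u)\le1$ are at least some constant $\beta_0>0$. Let one transmitter in each $q\times q$ square of cells be active at a time, in a periodic pattern, with input $0$ or $1$ in \eqref{eq:ul} or \eqref{eq:dl}. For a large constant $q$, the interference at a receiver within distance one of the transmitter is at most $\beta_0/4$. By Chebyshev's inequality, a threshold at $\beta_0/2$ errs with conditional probability at most $C/M\le1/4$. A majority vote over $C\log N$ repetitions errs with probability at most $N^{-3}$.

So in $C\log N$ blocks every base station can pass a bit to its users, and through one of them to an adjacent base station. Forward the bits with a fixed pipelined schedule along a path that visits all cells of the cluster, first toward the leader and then back. Each link carries $O(n^2\log N)$ bits, and the cluster makes fewer than $N^2$ bit deliveries in all.
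\end{IEEEproof}

Label the users of a cluster by $(l,g)$, where $l$ is the cell and $1\le g\le G$. Let $B(t)$ be the $Gn\times n$ matrix of coefficients in large-scale block $t$, and let $\hat B(t)$ be the leader's copy of its estimate. The $n$ entries that join base station $l$ to user $(l,g)$ are called \emph{$g$-direct}.

The constants $A\ge G$ and $\eta>0$ depend on $\delta$ and are chosen below. Blocks $t$ and $t'$ are \emph{$g$-compatible} if $\hat B(t)-\hat B(t')$ has two properties:
\begin{itemize}
\item[(i)] the squares of its entries that are not $g$-direct sum to at most $9An\sigma^2$;
\item[(ii)] all but at most $2\delta n$ of its $g$-direct entries have modulus at least $\eta$.
\end{itemize}

The protocol runs over a frame of $F$ large-scale blocks. We describe one data position within these blocks. For each block $t$, base station $l$ holds fresh symbols $s_{l,1}(t),\ldots,s_{l,G}(t)$.

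\smallskip
\noindent{\bf Large-Scale Fading Alignment}
\begin{enumerate}
\item At the start of block $t$, the base stations estimate their coefficients and send the estimates to the leader.
\item The leader looks for an earlier \emph{head} $t'$ and an index $g$ such that $t'$ has no $g$-th partner and is $g$-compatible with $t$. If it finds them, $t$ becomes the $g$-th \emph{partner} of $t'$. Otherwise $t$ becomes a head.
\item The leader announces its decision. For a partner it also announces the $g$-direct entries of $\hat B(t')-\hat B(t)$.
\item In a head $t$, base station $l$ sends $G^{-1/2}\sum_gs_{l,g}(t)$. In the $g$-th partner of $t'$ it sends $G^{-1/2}s_{l,g}(t')$.
\item Suppose that a head $t_0$ has acquired partners $t_1,\ldots,t_G$. User $u=(l,g)$ estimates $s_{l,g}(t_0)$ by
\[
\sqrt G\;\frac{\tilde y_u(t_0)-\sum_{h=1}^G\tilde y_u(t_h)}{\hat\beta_{lu}(t_0)-\hat\beta_{lu}(t_g)} .
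\]
If the announcements that it has heard do not define this quantity uniquely, its estimate is zero.
\end{enumerate}

The pairing of blocks comes from \cite{NGJV}. The factor $G/(G+1)$ is the one known from alignment in cellular networks \cite{ST}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:none}]
Call a block \emph{good} if its control messages have no errors and $\|\hat B(t)-B(t)\|_F^2\le An\sigma^2$. By Lemmas~\ref{lem:est} and~\ref{lem:control}, a block is good with probability at least $1-\delta$ when $A$ and $N$ are large.

Fix $g$. Round the entries of $B(t)$ that are not $g$-direct down to multiples of $R^{-\alpha}$, and call the result the \emph{type} of $t$. There are at most $J=(CR^\alpha)^{Gn^2}$ types. Take $F=\lceil J/\delta\rceil$. A block index then has $O(n^2\log N)$ bits. So Steps 1--3 take fewer than $\delta N$ coherence blocks when $N$ is large.

Two blocks of the same type differ outside the $g$-direct entries by at most $Gn^2R^{-2\alpha}\le An\sigma^2$ in squared norm. If both are good, they satisfy (i) by the triangle inequality.

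Call two blocks \emph{close} if more than $\delta n$ of their true $g$-direct entries differ by less than $3\eta$. These entries have bounded densities and are independent of the types. By Markov's inequality, two distinct blocks are close with probability at most $C\eta/\delta$, given all the types. Choose $\eta$ so that this is at most $\delta^2$. In a good block at most $An\sigma^2/\eta^2$ estimates err by more than $\eta$. Hence, for small $\sigma$, two good blocks that are not close satisfy (ii).

Consider the heads that still lack a $g$-th partner at the end of the frame. By Step~2, no two of them are $g$-compatible. Suppose that a type contains $F_\omega$ blocks, of which $U_\omega$ are good heads of this kind. Any two of these $U_\omega$ heads are close. Therefore, given the types,
\[
\E\,U_\omega(U_\omega-1)\le\delta^2F_\omega^2,\quad\text{so}\quad\E\,U_\omega\le1+\delta F_\omega .
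\]
Summing over the types bounds the expected number of such heads by $J+\delta F\le2\delta F$.

A head and its partners form a \emph{group}, and each block lies in exactly one group. By the last bound, applied for every $g$, the expected number of complete groups made of good blocks is at least $(1-C\delta)F/(G+1)$.

For a user $(l,g)$ and a block $t_0$, let $E$ be the event that three things hold. First, $t_0$ heads such a group. Second, the user has heard no corrupted announcement naming $t_0$. Third, the denominator in Step~5 has modulus at least $\eta$. This event is independent of the data symbols. For each user, a bad block spoils at most one group through a corrupted announcement. Together with (ii), this gives
\[
\sum_{l,g,t_0}\Pr(E)\ge(1-C\delta)\frac{G}{G+1}\,nF .
\]

On $E$, the numerator in Step~5, multiplied by $\sqrt G$, equals
\[
\sum_{j\text{ in the cluster}}\ \sum_{h=1}^G\big(\beta_{ju}(t_0)-\beta_{ju}(t_h)\big)s_{j,h}(t_0)
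\]
plus noise and the signals of other clusters. The term $(j,h)=(l,g)$ is the desired one. In every other term, the pair $(j,u)$ is not $h$-direct. By (i) and goodness, the squares of these other coefficients sum over the users of the cluster to at most $CAn\sigma^2$. The same bound holds for the squared errors in the denominators. Different base stations send independent symbols, so \eqref{eq:outside} controls the other clusters.

The expected squared errors on $E$, summed over $l$, $g$ and $t_0$, are thus at most $C_\delta nF\sigma^2$. Lemma~\ref{lem:rate} gives
\[
\Czero\ge(1-C\delta)\frac{G}{G+1}\,\Gamma\log(1/\sigma^2)-C_\delta .
\]
Here $1/\sigma^2\ge c\min\{M,T_\beta^{(1-\delta)(\alpha-1)/2}\}$, and $\delta$ is arbitrary.
\end{IEEEproof}

\section{Upper Bound for All Protocols}\label{sec:converse}

We now prove Theorem~\ref{thm:upper}. The users act as one receiver and choose their uplink signals jointly. The base stations see all messages and all past outputs. By Fano's inequality it is enough to bound the mutual information between the messages and the users' outputs. Expectations include an average over the blocks of the code, so the power constraints apply to them. Shared randomness is conditioned on throughout.

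Let
\[
\Sigma_j=I+\sum_u\beta_{ju}x_ux_u^\dagger,\qquad V_j=X_j^\dagger Y_j\Sigma_j^{-1}.
\]
Given the shadowing and the past, the columns of $Y_j^\dagger$ are i.i.d.\ $\CN(0,\Sigma_j)$. Moreover $g_{ju}=\beta_{ju}Y_j\Sigma_j^{-1}x_u+\tilde g_{ju}$. The errors $\tilde g_{ju}$ are centered, independent of the $Y_j$ and independent across $j$, and they have covariance at most $\beta_{ju}I$. Hence
\begin{equation}\label{eq:linear}
y_u=\sum_j\beta_{ju}V_jx_u+\tilde w_u,\qquad\E\|\tilde w_u\|^2\le C,
\end{equation}
by \eqref{eq:sum}. Since $\E\|Y_j\Sigma_j^{-1/2}\|_F^2=M\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:moment}
\E\big[\|X_j\|_F\,\|Y_j\Sigma_j^{-1/2}\|_F\big]\le C\sqrt M .
\end{equation}
In particular $\E\|V_j\|_F\le C\sqrt M$.

\subsection{The Bound in $M$}

First reveal all channel vectors to the users, and collect them in an $LM\times LK$ matrix $\Theta$. Let $\Xi$ be the second-moment matrix of the stacked downlink input, given what the users know. One downlink symbol carries at most
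\begin{align*}
\E\log\det(I+\Theta^\dagger\Xi\Theta)&\le\E\log\det(I+\Theta^\dagger\Theta)+\E\,\mathrm{tr}\,\Xi\\
&\le LK\log(1+CM)+L\rho_f .
\end{align*}
This gives the bound $K(1-\tau/T)\log M+C$.

Alternatively, reveal only the shadowing. In each coherence block, also give the users the matrices $[V_j]$ obtained by rounding the real and imaginary parts of $V_j$ to integers. By \eqref{eq:moment}, $[V_j]$ has entropy at most $\tau(T-\tau)\log M+C$. By \eqref{eq:linear},
\[
\E\Big\|y_u-\sum_j\beta_{ju}[V_j]x_u\Big\|\le C .
\]
So the conditional differential entropy of $y_u$ exceeds that of $w_u$ by at most $C$. This gives $\tau(1-\tau/T)\log M+C$. The smaller of the two bounds is $\Gamma\log M+C$.

\subsection{The Bound in $T_\beta$}

We add outputs that are linear in the shadowing. Put $\epsilon=1/(2\tau ML)$ and $\hat x_u=x_u/\|x_u\|$, taking any unit vector if $x_u=0$. In each coherence block define
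\begin{align*}
S_j&=\Sigma_j+\epsilon Z_j,\qquad\hat V_j=X_j^\dagger Y_jS_j^{-1},\\
t_u&=\sum_j\beta_{ju}\hat V_j\hat x_u+\epsilon Z_u .
\end{align*}
Here $Z_j$ is Hermitian and $Z_u\in\mathbb{C}^{T-\tau}$. Their real coordinates, in orthonormal bases, are independent and uniform on $[-1,1]$. The outputs appear in the order $S,Y,t,y$, and the users are given $t$.

We have $\|S_j-\Sigma_j\|\le\tau\epsilon\le1/2$, and so $S_j\succeq\Sigma_j/2$. Then \eqref{eq:moment} gives $\E\|\hat V_j\|_F\le C\sqrt M$. Also $V_j-\hat V_j=\hat V_j(S_j-\Sigma_j)\Sigma_j^{-1}$ and $\beta_{ju}\|\Sigma_j^{-1}x_u\|\le\sqrt{\beta_{ju}}\le C$. With \eqref{eq:linear} and the choice of $\epsilon$, this yields
\begin{equation}\label{eq:ty}
\E\big\|y_u-\|x_u\|t_u\big\|\le C .
\end{equation}

Fix a large-scale block and stack its coherence blocks $b=1,\ldots,N$. Define the real vectors
\begin{align*}
a_u&=(x_u(b)x_u(b)^\dagger)_b,& a_j&=(\hat V_j(b))_b,\\
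O_j&=(S_j(b)-I)_b,& O_u&=(t_u(b))_b .
\end{align*}
Their dimensions all lie between $N$ and $CN$. The two directions now have the same form. For every node $z$,
\begin{equation}\label{eq:O}
O_z=P_z\sum_i\beta_{zi}a_i+\epsilon Z_z,
\end{equation}
where $i$ runs over the nodes of the other kind, and $\beta_{uj}$ means $\beta_{ju}$. For a base station, $P_j=I$. For a user, $P_u$ maps $(V(b))_b$ to $(V(b)\hat x_u(b))_b$. In both cases $P_zP_z^T=I$.

In this section and the appendices, put $R=\lceil\sqrt{N\log N}\rceil$ and assume $m\ge R$. Tile $\mathbb{Z}^2$ by $R\times R$ \emph{boxes}, and keep those that meet the network. There are at most $4L/R^2$ of them. For each box $\bx$ and each kind of node, let
\[
H_\bx=\epsilon^2I+\sum_i(R+d(\bx,i))^{-2\alpha}a_ia_i^T ,
\]
where the sum is over all nodes of that kind. Write $H_z$ for the matrix of the box containing $z$, formed from the nodes of the other kind, and put
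\[
h_z=\tfrac12\log\det(P_zH_zP_z^T).
\]
Let $\zeta=\log(2+\sum_i\|a_i\|/\epsilon)$, summed over all nodes. Jensen's inequality gives $\E\zeta\le C_N\log(LM)$.

The first lemma says that the shadowing leaves uncertainty at least $h_z$ at every node simultaneously.

\begin{lemma}\label{lem:density}
Fix arbitrary deterministic values of the $a_i$ and $P_z$. Then the joint density of all the vectors \eqref{eq:O} is at most
\[
\exp\Big(-\sum_zh_z+CNL+C_N\sqrt L\,\zeta\Big).
\]
\end{lemma}

The second lemma gives matching predictors. A \emph{causal density} for the $O_z$ of one kind is a product, over $b$, of conditional densities of their $b$-th parts. The $b$-th factor may depend on their earlier parts and on the uplink signals $x_u(1),\ldots,x_u(b)$ of all users.

\begin{lemma}\label{lem:predict}
There are causal densities $q_1$ for $(O_j)_j$ and $q_2$ for $(O_u)_u$ such that, for every protocol,
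\begin{align*}
-\E\log q_1&\le\E\sum_jh_j+\Delta,\\
-\E\log q_2&\le\E\sum_uh_u+\kappa(T-\tau)NL\log R^{2\alpha-2}+\Delta,
\end{align*}
where $\Delta=CNL\log\log N+C_N\log(LM)$.
\end{lemma}

\begin{IEEEproof}[Proof of \eqref{eq:ceiling}]
Extend $q_1$ to the outputs $(S,Y)$ by modeling the columns of $Y_j^\dagger$ as i.i.d.\ $\CN(0,S_j)$. Extend $q_2$ to $(t,y)$ by a conditional density of $y_u$ proportional to $\exp(-\|y_u-\|x_u\|t_u\|)$. Call the extensions $\bar q_1$ and $\bar q_2$. The users can evaluate $\bar q_2$, because they know their own signals.

Let $\cH$ consist of the messages and all outputs before the present large-scale block. Let $\cO$ consist of all outputs in this block. By the chain rule, the information $\mathcal I$ that the users gain about the messages in this block satisfies
\[
\mathcal I\le\sum_b\E\log\frac{p(t(b),y(b)\mid\cH,\text{earlier outputs})}{\bar q_2(t(b),y(b)\mid\text{users' past})} .
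\]
The corresponding sum for $(S(b),Y(b))$ and $\bar q_1$ is a sum of relative entropies, so it is nonnegative. Adding it gives
\begin{equation}\label{eq:joint}
\mathcal I\le\E\log\frac{p(\cO\mid\cH)}{\bar q_1\bar q_2}.
\end{equation}

Let $\mu$ be the law of the shadowing $\xi$ in this block, which is independent of $\cH$. Given $\cH$, the inputs and the $\hat V_j$ are functions of earlier outputs. Hence $p(\cO\mid\xi,\cH)=k(\xi)k'(\xi)$. Here $k$ is the product of the conditional densities of the outputs $S$ and $t$, and $k'$ is the product for $Y$ and $y$.

Put $\bar k=\int k\,d\mu$. With respect to $\mu$, the posterior density of $\xi$ is $kk'/p(\cO\mid\cH)$, and $k/\bar k$ is another probability density. Their relative entropy is nonnegative, which means
\[
\E\log p(\cO\mid\cH)\le\E\log\bar k+\E\log k'(\xi).
\]
The number $\bar k$ is a value of the density in Lemma~\ref{lem:density}, for the realized $a_i$ and $P_z$. That lemma therefore applies although the protocol is adaptive.

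Next compare $k'(\xi)$ with the factors that were added to $q_1$ and $q_2$. Since $\Sigma_j\succeq I$, each $Y_j(b)$ contributes
\[
M\,D\big(\CN(0,\Sigma_j)\,\|\,\CN(0,S_j)\big)\le CM\epsilon^2\le C .
\]
The additive noise bounds the conditional density of $y(b)$ by one. By \eqref{eq:ty}, the outputs $y$ contribute at most $C$ per user and coherence block. So \eqref{eq:joint} becomes
\[
\mathcal I\le\E\log\bar k-\E\log q_1-\E\log q_2+CNL .
\]
Apply Lemmas~\ref{lem:density} and~\ref{lem:predict}. All the terms $h_z$ cancel, and we obtain
\begin{align*}
\mathcal I\le{}&\kappa(T-\tau)NL\log R^{2\alpha-2}+CNL\log\log N\\
&+C_N\sqrt L\log(LM).
\end{align*}
Dividing by $LNT$ gives \eqref{eq:ceiling}.
\end{IEEEproof}

\section{Appendix A}

We prove Lemma~\ref{lem:density}. Two facts are needed. The first is the bound of Rudelson and Vershynin on marginal densities \cite{RV}, in the form of \cite[Theorem~1.1]{LPP}, after a linear change of variables. Let $\chi_e$ be independent real variables with densities at most $C_0$, and let the vectors $v_e$ span $\mathbb{R}^D$. Then $\sum_e\chi_ev_e$ has density at most
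\begin{equation}\label{eq:rv}
(\sqrt2\,C_0)^D\det\Big(\sum_ev_ev_e^T\Big)^{-1/2}.
\end{equation}

The second is a standard consequence of random sampling. Let $D\ge2$ and $0<p\le1$. Any $n$ vectors $a_i\in\mathbb{R}^D$ contain a subset, which we call a \emph{core}, of size at most $2pn+24p^{-1}D\log D$, with
\begin{equation}\label{eq:core}
\sum_{i\in\text{core}}a_ia_i^T\succeq\frac p2\sum_ia_ia_i^T .
\end{equation}
To see this, normalize so that $\sum_ia_ia_i^T$ is the identity on the span of the vectors. Put $\varrho=p/(24\log D)$. Keep the at most $D/\varrho$ vectors with $\|a_i\|^2>\varrho$, and keep each other vector independently with probability $p$. Counting the long vectors with weight $p$, and splitting their terms into small pieces, we get a sum of independent positive semidefinite matrices of norm at most $\varrho$, with mean $pI$. The matrix Chernoff bound \cite{Tropp} says that its smallest eigenvalue is below $p/2$ with probability at most $De^{-p/(8\varrho)}\le1/4$. More than $2pn$ short vectors are kept with probability at most $1/2$. So a core exists.

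\begin{IEEEproof}[Proof of Lemma~\ref{lem:density}]
Order all nodes in any way. Let each variable $\xi_{ju}$ be \emph{owned} by the earlier of its two endpoints, and let each node own its noise. Then $O_z$ is a linear function of the variables owned by $z$, plus a function of those owned by earlier nodes. The outputs of earlier nodes do not involve the variables owned by $z$. By the chain rule and \eqref{eq:rv}, the joint density is at most
\begin{equation}\label{eq:tri}
e^{CNL}\prod_z\det(P_zF_zP_z^T)^{-1/2},
\end{equation}
where $F_z=\epsilon^2I+\sum_{i\text{ later than }z}\ell_{zi}^2a_ia_i^T$. We now choose an order in which the later nodes represent all the others.

Let $k_*$ be the largest integer with $2^{k_*}R\le m$. For $0\le k\le k_*$, cover the network by at most $4L/(4^kR^2)$ disjoint squares of side $2^kR$. In each square, and for each kind of node, choose a core with $p=2^{-k}$. It has at most $C2^k(R^2+N\log N)\le C2^kR^2$ members. So there are at most $C2^{-k}L$ core nodes at level $k$.

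The \emph{rank} of a node is the largest level at which it is in a core, or $-1$ if there is none. Order the nodes by increasing rank.

Let $z$ lie in the box $\bx$ and have rank $k-1$, where $0\le k\le k_*$. All core nodes of level $k$ come after $z$. If $i$ and $i'$ are in the same square of level $k$, then
\[
\ell_{zi'}^2\ge c\,4^{-\alpha k}(R+d(\bx,i))^{-2\alpha}.
\]
Applying \eqref{eq:core} in every square gives $F_z\succeq c\,2^{-(2\alpha+1)k}H_z$. The factor of $z$ in \eqref{eq:tri} is therefore at most $\exp(-h_z+CN(k+1))$. At most $C2^{-k}L$ nodes have rank $k-1$, so these losses total at most $CNL$.

There remain at most $C2^{-k_*}L\le CR\sqrt L$ nodes of rank $k_*$. For them $F_z\succeq\epsilon^2I\succeq e^{-2\zeta}H_z$, and each loses at most $CN\zeta$.
\end{IEEEproof}

\section{Appendix B}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:predict}]
Let $z$ range over the nodes of one kind and $i$ over the other kind. Let $D\le CN$ be the dimension of $a_i$, and let $\bx(i)$ be the box containing $i$. All matrices $H_\bx$ below are formed from the $a_i$. Write $\|v\|_H^2=v^TH^{-1}v$. The definition of $H_\bx$ gives
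\begin{equation}\label{eq:lev}
\sum_{i:\,d(\bx,i)\le R}\|a_i\|_{H_\bx}^2\le(2R)^{2\alpha}D .
\end{equation}
If $\bx$ and $\bx'$ share a side or a corner, then $H_\bx\preceq4^\alpha H_{\bx'}$.

The predictors are mixtures. Let $\cD$ be a random \emph{description} of the realized shadowing and signals. Its \emph{cost} $\Lambda$ is the expected relative entropy of its conditional law with respect to a fixed reference law $\pi$. If each $q(\cdot\mid\cD)$ is a causal density, then so is $q=\int q(\cdot\mid\cD)\,d\pi$. Jensen's inequality gives
\begin{equation}\label{eq:mix}
-\E\log q\le-\E\log q(\cdot\mid\cD)+\Lambda .
\end{equation}
The description itself need not be causal. Costs of successive parts of a description add.

\emph{1) Describing the matrices.}
We describe matrices $\hat H_\bx$ with $H_\bx\preceq\hat H_\bx\preceq2H_\bx$, following a path of adjacent boxes. Let $\hat H$ be the matrix of the previous box. The spectrum of $\hat H^{-1/2}H_\bx\hat H^{-1/2}$ lies in $[4^{-\alpha}/2,4^\alpha]$. Symmetric matrices of norm at most $4^\alpha$ have a net of radius $4^{-\alpha}/4$ in operator norm with at most $C^{D^2}$ points. Take a nearest net point, add $(4^{-\alpha}/4)I$, and undo the conjugation. This defines $\hat H_\bx$ at cost $CD^2$.

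For the first box we specify $\lceil\zeta\rceil$ and use a net relative to $\epsilon^2I$, at cost $C_N\E\zeta$. As $D\le CR^2$, the total cost is at most $CNL+C_N\log(LM)$.

\emph{2) Describing the signals coarsely.}
Add $\tilde a_i=a_i+e_i$ to the description, where the $e_i$ are conditionally independent with laws $\mathcal N(0,R^{2\alpha-2}\hat H_{\bx(i)})$. Use the same centered Gaussian as the reference law of $\tilde a_i$. By \eqref{eq:lev}, the cost is
\[
\tfrac12R^{2-2\alpha}\,\E\sum_i\|a_i\|_{\hat H_{\bx(i)}}^2\le CNL .
\]
Let $\cD_0$ be the description so far, and $\Lambda_0$ its cost.

\emph{3) Predicting the far field.}
Put $r=\sqrt{N/\log N}$ and $\theta=(R/r)^{2\alpha}\le C(\log N)^{2\alpha}$. Call $i$ \emph{far} from $z$ if $d(z,i)>r$, and \emph{near} otherwise. Let $\bx$ be the box of $z$. For far $i$,
\[
\ell_{zi}^2\le C\theta(R+d(\bx,i))^{-2\alpha}.
\]
For any node $i'$, one of $R+d(\bx,i)$ and $R+d(\bx(i),i')$ is at least $(R+d(\bx,i'))/2$. The power $-2\alpha$ of either one sums over $i$ to at most $CR^{2-2\alpha}$. Hence
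\[
\sum_i(R+d(\bx,i))^{-2\alpha}H_{\bx(i)}\preceq CR^{2-2\alpha}H_\bx ,
\]
and consequently
\begin{equation}\label{eq:dither}
\sum_{i\text{ far}}\ell_{zi}^2\,\mathrm{Cov}(e_i)\preceq C\theta H_z .
\end{equation}

Define the following function of $\cD_0$:
\[
\Psi_z=\hat H_\bx+\sum_{i\text{ far}}\ell_{zi}^2\tilde a_i\tilde a_i^T\succeq H_z .
\]
By \eqref{eq:dither}, its mean over the $e_i$ is at most $C\theta H_z$. The concavity of $\log\det$ then gives
\begin{equation}\label{eq:psi}
\E\,\tfrac12\log\det(P_z\Psi_zP_z^T)\le\E h_z+CN\log(C\theta).
\end{equation}

We predict $\sum_{i\text{ far}}\beta_{zi}a_i$ by $\sum_{i\text{ far}}\bar\xi\ell_{zi}\tilde a_i$. The error is $f_z-f_z'$, where
\[
f_z=\sum_{i\text{ far}}(\xi_{zi}-\bar\xi)\ell_{zi}\tilde a_i,\qquad f_z'=\sum_{i\text{ far}}\beta_{zi}e_i .
\]
By \eqref{eq:dither}, $\E\|f_z'\|_{\Psi_z}^2\le C\theta D$.

The term $f_z$ needs more care, because an adaptive protocol correlates the signals with $\xi$. Suppose first that $\xi$ and $\cD_0$ are independent, with joint law $\mu\otimes\pi$. Given $\cD_0$, the vectors $\Psi_z^{-1/2}f_z$ involve disjoint sets of shadowing variables and are therefore independent. By Hoeffding's lemma, each is sub-Gaussian with a constant parameter. Hence
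\[
\E_{\mu\otimes\pi}\exp\Big(c\sum_z\|f_z\|_{\Psi_z}^2\Big)\le e^{CNL}.
\]
By convexity, the true law of $(\xi,\cD_0)$ has relative entropy at most $\Lambda_0$ with respect to $\mu\otimes\pi$. The Donsker--Varadhan inequality now gives $c\,\E\sum_z\|f_z\|_{\Psi_z}^2\le CNL+\Lambda_0$. Altogether,
\begin{equation}\label{eq:far}
\E\sum_z\|f_z-f_z'\|_{\Psi_z}^2\le C\theta NL+C_N\log(LM).
\end{equation}

\emph{4) Predicting the near field.}
We use three predictions of $\sum_{i\text{ near}}\beta_{zi}a_i$. In each case let $n_z$ denote the error.

(a) For base stations $z$, add to the description the near coefficients, rounded down to multiples $\check\beta_{zi}$ of $R^{-\alpha}$. This costs at most $CLr^2\log R\le CNL$. Predict by $\sum_{i\text{ near}}\check\beta_{zi}a_i$. This is causal, because the $a_i$ are then built from uplink signals. Since $H_z\succeq(2R)^{-2\alpha}\sum_{i\text{ near}}a_ia_i^T$,
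\[
\|n_z\|_{H_z}^2\le(2R)^{2\alpha}\sum_{i\text{ near}}(\beta_{zi}-\check\beta_{zi})^2\le Cr^2\le CN .
\]

(b) For users $z$, if $K\le\tau$, predict zero. By the Cauchy--Schwarz inequality and \eqref{eq:sum}, $\|n_z\|_{H_z}^2\le C\sum_{i\text{ near}}\beta_{zi}\|a_i\|_{H_z}^2$. Sum over each box, and use \eqref{eq:sum} and \eqref{eq:lev}. This gives
\[
\sum_z\|n_z\|_{H_z}^2\le CR^{2\alpha-2}NL .
\]

(c) For users $z$, if $K>\tau$, describe the $\check\beta_{zi}$ as in (a). Also describe $a_i'=a_i+e_i'$, with independent $e_i'\sim\mathcal N(0,\hat H_{\bx(i)})$ and reference law $\mathcal N(0,R^{2\alpha-2}\hat H_{\bx(i)})$. Here $D=2N\tau(T-\tau)$. By \eqref{eq:lev}, the added cost is at most
\[
\tau(T-\tau)NL\log R^{2\alpha-2}+CNL .
\]
Predict by $\sum_{i\text{ near}}\check\beta_{zi}a_i'$. Near nodes lie in the box of $z$ or in a neighboring box. So, compared with (a), the error gains a Gaussian term with covariance at most $CH_z$, and $\E\|n_z\|_{H_z}^2\le CN$.

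\emph{5) The densities.}
Let $m_z$ be the sum of the far and near predictions. Given the description, model the $O_z$ as independent with laws
\[
\mathcal N(P_zm_z,\;\lambda P_z\Psi_zP_z^T).
\]
Take $\lambda=\theta$ in cases (a) and (c), and $\lambda=\theta R^{2\alpha-2}$ in case (b). This is a causal density. Indeed $P_z$ is block diagonal, and the $b$-th parts of $P_z$ and $m_z$ depend only on the description and the uplink signals of block $b$.

The residual is $O_z-P_zm_z=P_z(f_z-f_z'+n_z)+\epsilon Z_z$. We have $\|P_zv\|_{P_z\Psi_zP_z^T}\le\|v\|_{\Psi_z}$ and $\Psi_z\succeq H_z\succeq\epsilon^2I$. By \eqref{eq:far} and Step~4, the quadratic terms of the negative log-density have total mean at most $CNL+C_N\log(LM)$.

By \eqref{eq:psi}, the determinant terms have total mean at most $\E\sum_zh_z+CNL\log\log N$ in cases (a) and (c). In case (b) each $O_u$ has real dimension $2N(T-\tau)$, so there is an additional term $K(T-\tau)NL\log R^{2\alpha-2}$.

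Finally add the costs, using \eqref{eq:mix}. Case (a) gives $q_1$. Cases (b) and (c) give $q_2$, with $\kappa=K$ and $\kappa=\tau$ respectively.
\end{IEEEproof}

\end{document}
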